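\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Ginibre products with a source and the central limit theorem]{Products of complex Ginibre matrices with a source: the critical hard edge kernel from the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Forrester and Liu determined the critical hard edge limit of the correlation kernel for the squared singular values of $Y=G_r\cdots G_1(G_0+A)$, where the $G_j$ are complex Ginibre matrices and $A$ is deterministic. We give a short proof of their theorem, including its finite rank deformation. The finite $N$ kernel is written exactly as an integral of the distribution function of a sum of $N$ independent exponential random variables. The limit then follows from the central limit theorem and dominated convergence, with no steepest descent analysis and no asymptotic expansions of hypergeometric functions. The same argument covers more general sources and the subcritical regime.
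\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
For a random matrix $X$ the spectrum of $X^*X$ cannot extend to the left of the origin, and when it reaches this point one speaks of a hard edge. For a single complex Gaussian matrix the local statistics there are governed by the Bessel kernel \cite[Ch.~7]{Fo10}. This paper concerns the hard edge for the product
\begin{equation}\label{Y}
Y=G_rG_{r-1}\cdots G_1(G_0+A).
\end{equation}
Here the $G_j$ are independent matrices of size $(N+\nu_j)\times(N+\nu_{j-1})$, $\nu_{-1}=0$, with independent standard complex Gaussian entries, and the source $A$ is deterministic.

For $A=0$ the squared singular values were shown to be determinantal in \cite{AKW13,AIK13}, and their hard edge limit, the Meijer G-kernel, was found by Kuijlaars and Zhang \cite{KZ}. Forrester and Liu \cite{FL} treated $A^*A=bN\,I$. They showed that the Meijer G-kernel persists for $b<1$, and that a new kernel appears when $b-1$ is of order $N^{-1/2}$. For $r=0$ this is the hard edge Pearcey kernel of non-intersecting squared Bessel paths. It has been obtained by Riemann--Hilbert analysis \cite{KMW}, and by saddle point analysis of a double integral \cite{DV}, most recently in a multi-time version with outliers \cite{Kuan}.

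For general $r$ the proof in \cite{FL} is also by steepest descent. The integrand now contains a Mellin--Barnes integral of the function ${}_1F_1$, whose behaviour at large argument changes across the imaginary axis. The contour is therefore split, and two different expansions are inserted under the Mellin--Barnes integral. The same scheme is used for Hermitised products in \cite{Liu}.

We replace this analysis by an exact evaluation. If $\mathcal E_1,\mathcal E_2,\dots$ are independent exponential random variables with mean one, then for positive $u,x,a_1,\dots,a_N$
\begin{equation}\label{key}
\frac1{2\pi i}\int_{\mathcal C}\frac{e^{(v-u)x}}{u-v}\prod_{l=1}^N\frac{u+a_l}{v+a_l}\,dv=\PP(S_u>x),\qquad S_u:=\sum_{l=1}^N\frac{\mathcal E_l}{u+a_l}.
\end{equation}
Here and below $\mathcal C$ is a positively oriented contour in the left half-plane around $-a_1,\dots,-a_N$. The correlation kernel is a superposition of the integrals \eqref{key}, and the hard edge corresponds to $x$ near $1$. For $a_l=bN$ and $u=\mathcal O(\sqrt N)$, the sum $S_u$ is close to $1/b$, with fluctuations of order $N^{-1/2}$. This accounts for the critical value, for the width of the critical window, and for the Gaussian in the limiting kernel.

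The ingredients are classical. For equal $a_l$, \eqref{key} is a Poisson distribution function, whose Gaussian limit also gives the error function at the edge of the Ginibre ensemble \cite{FH}. The correspondence between entire functions with real zeros and sums of exponential and Gaussian variables belongs to Schoenberg's theory of P\'olya frequency functions \cite{Sch}; see \cite{CZ} for its recent use in double integral kernels. Expressing the effect of Ginibre factors on a kernel as a fixed integral transform is an idea of Claeys, Kuijlaars and Wang \cite{CKW}, although the transform used here is a different one. The contribution of this paper is the formula of Proposition \ref{exact} and the proof based on it.

\subsection{Main results}
Throughout, $r\ge0$ and the real numbers $\nu_0,\dots,\nu_r>-1$ are fixed. Write $\nu=\nu_0$ and $\nu_*=\min_{0\le l\le r}\nu_l$, and fix $c$ with
\[
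-\nu_*<c<1,\qquad \nu+c\notin\mathbb Z .
\]
With $L_n^\nu$ denoting the Laguerre polynomials, the two auxiliary functions of \cite{FL} are
\begin{align}
\Psi(u;x)&=\sum_{j,k\ge0}\frac{x^j(-ux)^k}{j!\,k!\,\Gamma(\nu+1+k)\prod_{l=1}^r\Gamma(\nu_l+1+j+k)}
=\sum_{n\ge0}\frac{x^nL_n^\nu(u)}{\prod_{l=0}^r\Gamma(\nu_l+1+n)},\label{Psi}\\
\Phi(v;y)&=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}y^{-s}\,\frac{{}_1F_1(\nu+s;\nu+1;-v)}{\Gamma(\nu+1)}\prod_{l=0}^r\Gamma(\nu_l+s)\,ds.\label{Phi}
\end{align}
(In \cite{FL}, $\Psi$ is written as an $r$-fold Hankel integral. Expanding its integrand gives the double series, and collecting the terms with $j+k=n$ gives the single one.) The three statements below are Proposition 1.1 and Theorems 1.2 and 1.3 of \cite{FL}. No result of that paper is used in their proofs.

\begin{prop}\label{pdf}
Suppose that $A^*A$ has eigenvalues $a_1,\dots,a_N>0$. Then the eigenvalues of $Y^*Y$ form a determinantal point process with kernel
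\begin{equation}\label{KN}
K_N(x,y)=\frac1{2\pi i}\int_0^\infty du\int_{\mathcal C}dv\;u^\nu e^{v-u}\,\frac{\Psi(u;x)\Phi(v;y)}{u-v}\prod_{l=1}^N\frac{u+a_l}{v+a_l}.
\end{equation}
\end{prop}

Let $\LL$ be the positively oriented boundary of the half-strip $\{\re s\le c,\ |\im s|\le1\}$. The limits involve the Meijer G-functions
\begin{align}
f(z)&=G^{1,0}_{0,r+2}\Big({-\atop 0,-\nu_0,\dots,-\nu_r}\Big|z\Big)=\sum_{k\ge0}\frac{(-z)^k}{k!\prod_{l=0}^r\Gamma(\nu_l+1+k)},\label{f}\\
g(z)&=G^{r+1,0}_{0,r+2}\Big({-\atop \nu_0,\dots,\nu_r,0}\Big|z\Big)=\frac1{2\pi i}\int_{\LL}\frac{\prod_{l=0}^r\Gamma(\nu_l+s)}{\Gamma(1-s)}\,z^{-s}\,ds.\label{g}
\end{align}
Powers of $z$ and $v$ take their principal values. The path $i\mathbb R$ below is understood to pass between $0$ and $u$, so it may be taken to be any line $\re v=\delta$ with $0<\delta<u$; see Remark \ref{contour}.

\begin{theorem}[Critical kernel]\label{critical}
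Let $a_1=\dots=a_N=N(1-\tau/\sqrt N)^{-1}$. Then
\begin{multline*}
\lim_{N\to\infty}\frac1{\sqrt N}K_N\Big(\frac\xi{\sqrt N},\frac\eta{\sqrt N}\Big)\\
=\frac1{2\pi i}\int_0^\infty du\int_{i\mathbb R}dv\,\Big(\frac uv\Big)^{\nu}\frac{e^{-\tau u-\frac12u^2+\tau v+\frac12v^2}}{u-v}\,f(u\xi)\,g(v\eta),
\end{multline*}
uniformly for $(\xi,\eta,\tau)$ in compact subsets of $(0,\infty)^2\times\mathbb R$.
\end{theorem}

\begin{theorem}[Deformed critical kernel]\label{deformed}
Fix $m\ge0$ and $\sigma_1,\dots,\sigma_m>0$. Let $a_j=\sqrt N\sigma_j$ for $j\le m$ and $a_l=N(1-\tau/\sqrt N)^{-1}$ for $l>m$, and set
\begin{equation}\label{Q}
Q(z)=e^{-\tau z-\frac12z^2}\prod_{j=1}^m\Big(1+\frac z{\sigma_j}\Big).
\end{equation}
Then, with the same uniformity,
\begin{equation}\label{limit}
\lim_{N\to\infty}\frac1{\sqrt N}K_N\Big(\frac\xi{\sqrt N},\frac\eta{\sqrt N}\Big)
=\frac1{2\pi i}\int_0^\infty du\int_{i\mathbb R}dv\,\Big(\frac uv\Big)^{\nu}\frac{Q(u)}{Q(v)}\,\frac{f(u\xi)\,g(v\eta)}{u-v}.
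\end{equation}
\end{theorem}

\begin{remark}\label{contour}
By \eqref{g}, $|g(z)|\le C|z|^{-c}e^{C|z|}$ for $\re z\ge0$. If $\nu_0<\nu_*+1$ we can choose $c<1-\nu$ and let $\delta\to0$, so the path may be the imaginary axis itself. If $\nu_0\ge\nu_*+1$, then $v^{-\nu}g(v\eta)$ is not integrable at $v=0$, since it behaves like $v^{\nu_*-\nu_0}$ times a non-negative power of $\log v$. In that case the indentation is needed for the formula in \cite{FL} to have a meaning.

In \cite[Thm.~1.3]{FL} the path is printed as a vertical line between $-\min_j\sigma_j$ and $0$. For $r=0$ this is equivalent to ours, because $v^{-\nu}g(v\eta)$ is entire. For $r\ge1$ the origin is a branch point, and that line must be read as bent around it to the right.
\end{remark}

In Section \ref{s2} we verify Proposition \ref{pdf} and rewrite the kernel in terms of $S_u$. Section \ref{s3} contains the proof of both theorems, and Section \ref{s4} records two by-products.

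\section{Eigenvalue PDF and probabilistic form of the correlation kernel}\label{s2}

\subsection{Correlation kernel}
This subsection serves only to connect \eqref{KN} with the matrix model, and it relies on two published results. First, for $r=0$ and distinct $a_j$, the eigenvalue probability density function (PDF) of $Y^*Y$ is proportional to
\begin{equation}\label{PE}
\prod_{i<k}(x_k-x_i)\,\det[h_j(x_i)]_{i,j=1}^N
\end{equation}
with $h_j(x)=x^\nu e^{-x}{}_0F_1(\nu+1;a_jx)$; see \cite[Prop.~5]{DF08}. Second, if the squared singular values of a random matrix have a PDF of the form \eqref{PE}, then so do those of its product on the left with an independent $G_l$, with $h_j(x)$ replaced by $\int_0^\infty t^{\nu_l-1}e^{-t}h_j(x/t)\,dt$; see \cite[Thm.~2.1]{KS}.

The initial $h_j$ has Mellin transform $\Gamma(\nu+s)\,{}_1F_1(\nu+s;\nu+1;a_j)$, and the factor $G_l$ multiplies this by $\Gamma(\nu_l+s)$. For general $r$ the PDF is therefore proportional to \eqref{PE} with $h_j(x)=\Phi(-a_j;x)$. When the $\nu_l$ are not integers, this is taken as the definition of the ensemble.

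\begin{proof}[Proof of Proposition \ref{pdf}]
As in \cite{DF08,FL}, the tools are Laguerre polynomials and Lagrange interpolation. By continuity we may assume the $a_j$ distinct. Put $\gamma_n=n!\prod_{l=1}^r\Gamma(\nu_l+1+n)$. Then
\begin{equation}\label{moments}
\int_0^\infty y^n\Phi(-a_j;y)\,dy=\gamma_ne^{a_j}L_n^\nu(-a_j),\qquad
\int_0^\infty u^\nu e^{-u}\Psi(u;x)L_n^\nu(u)\,du=\frac{x^n}{\gamma_n}.
\end{equation}
The first formula is the Mellin transform at $s=n+1$ followed by Kummer's transformation. The second is orthogonality, the Laguerre series \eqref{Psi} being convergent in $L^2(u^\nu e^{-u}du)$.

Let $\ell_j$ be the Lagrange basis polynomials for the nodes $-a_j$. Taking residues in \eqref{KN} gives
\[
K_N(x,y)=\sum_{j=1}^Np_j(x)\Phi(-a_j;y),\qquad p_j(x)=e^{-a_j}\int_0^\infty u^\nu e^{-u}\Psi(u;x)\ell_j(u)\,du .
\]
By \eqref{moments}, each $p_j$ is a polynomial of degree less than $N$. For $n<N$ we have $\sum_jL_n^\nu(-a_j)\ell_j=L_n^\nu$, and so $\int_0^\infty K_N(x,y)y^n\,dy=x^n$. Thus the coefficient matrix of the $p_j$ is inverse to the moment matrix $[\int_0^\infty y^nh_j(y)\,dy]$. This is the standard formula for the correlation kernel of \eqref{PE} \cite[Prop.~2.2]{Bo}.
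\end{proof}

\subsection{The kernel in terms of a distribution function}
We first write $\Phi$ and $g$ as superpositions of exponentials in $v$, with the same weight. Let $\HH$ be the Hankel contour that runs from $+\infty$ to $1$, once anticlockwise around the unit circle, and back to $+\infty$, with $0\le\arg t\le2\pi$. For $t\in\HH$ and $\eta>0$ set
\[
w_\eta(t)=\frac1{2\pi i}\int_{\LL}\frac{\prod_{l=1}^r\Gamma(\nu_l+s)}{\Gamma(1-s)}\,\frac{\eta^{-s}\,t^{\nu+s-1}}{e^{2\pi i(\nu+s)}-1}\,ds .
\]
On $\LL$ the quotient of gamma functions decays faster than any exponential, the last denominator is bounded away from zero, and $|t^s|\le e^{2\pi}|t|^c$. Hence $w_\eta(t)$ is continuous in $\eta$ and, locally uniformly in $\eta$,
\begin{equation}\label{wbound}
|w_\eta(t)|\le C|t|^{\nu+c-1},\qquad t\in\HH .
\end{equation}
Given a scale $0<\eps<1$, we use the abbreviation
\[
\theta=\frac t{1+\eps t}.
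\]

\begin{lemma}\label{superposition}
For $\eta>0$,
\begin{align}
v^{-\nu}g(v\eta)&=\int_{\HH}w_\eta(t)\,e^{-vt}\,dt, &&\re v>0,\label{grep}\\
\Phi(v;\eps\eta)&=\eps^\nu\int_{\HH}w_\eta(t)\,\frac{e^{-\eps v\theta}}{(1+\eps t)^{\nu+1}}\,dt, &&v\in\mathbb C.\label{Phirep}
\end{align}
\end{lemma}

\begin{proof}
The binomial series gives $|(\alpha)_k|/k!\le2^{k+|\alpha|}$, so ${}_1F_1(\nu+s;\nu+1;-v)=\mathcal O(2^{|s|})$. Since $\log 2<\pi/2$, Stirling's formula shows that the integrand of \eqref{Phi} decays exponentially in $\{\re s\le c,\ |\im s|\ge1\}$. Its path may therefore be replaced by $\LL$.

For $-\nu<\re s<1$ we have
\begin{align*}
\Gamma(\nu+s)\,v^{-\nu-s}&=\int_0^\infty t^{\nu+s-1}e^{-vt}\,dt,\\
\Gamma(\nu+s)\Gamma(1-s)\frac{{}_1F_1(\nu+s;\nu+1;-v)}{\Gamma(\nu+1)}&=\eps^{\nu+s}\int_0^\infty t^{\nu+s-1}\frac{e^{-\eps v\theta}}{(1+\eps t)^{\nu+1}}\,dt .
\end{align*}
The second line is Euler's integral $\int_0^1\lambda^{\nu+s-1}(1-\lambda)^{-s}e^{-v\lambda}d\lambda$ with $\lambda=\eps\theta$. As in Hankel's formula for the gamma function, replace $\int_0^\infty$ by $(e^{2\pi i(\nu+s)}-1)^{-1}\int_\HH$. Both identities then extend analytically to $\re s<1$, $\nu+s\notin\mathbb Z$, and in particular to $\LL$. Insert them into \eqref{g} and \eqref{Phi}, and exchange the integrals. This is allowed by the estimates leading to \eqref{wbound}, since $c<1$.
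\end{proof}

Next we integrate each exponential over $v$. Denote the left side of \eqref{key} by $T_u(x)$; it is an entire function of $x$.

\begin{lemma}\label{tail}
Let $u>0$. Then $T_u(x)=\PP(S_u>x)$ for $x>0$, and
\begin{equation}\label{Tbound}
|T_u(x)|\le\Big(\frac{|x|}{\re x}\Big)^N\,T_u(\re x),\qquad\re x>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta_l=u+a_l$ and $\rho(z)=\EE e^{-zS_u}=\prod_l\beta_l/(\beta_l+z)$. The Laplace transform of $\PP(S_u>x)$ is $(1-\rho(z))/z$. This rational function vanishes at infinity and has poles only at the points $-\beta_l$. Hence $\PP(S_u>x)$ is the sum of the residues of $-e^{xz}\rho(z)/z$ at these points, which is \eqref{key} with $z=v-u$.

Writing the probability as an integral of the joint density and rescaling by $x$, we get
\[
T_u(x)=x^N\int_{\lambda_l>0,\ \lambda_1+\dots+\lambda_N>1}\ \prod_{l=1}^N\beta_le^{-x\beta_l\lambda_l}\,d\lambda_l .
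\]
Both sides are holomorphic for $\re x>0$, so they agree there. Taking absolute values gives \eqref{Tbound}.
\end{proof}

Define
\[
F_{N,u}(\zeta)=T_{u/\eps}(1-\eps\zeta),\qquad X_{N,u}=\frac{1-S_{u/\eps}}\eps .
\]
By Lemma \ref{tail}, $F_{N,u}$ is entire and
\begin{equation}\label{cdf}
F_{N,u}(\zeta)=\PP(X_{N,u}<\zeta)\qquad\text{for real }\zeta<1/\eps .
\end{equation}

\begin{prop}\label{exact}
For all $N$, all $a_1,\dots,a_N>0$ and $0<\eps<1$,
\begin{equation}\label{exactK}
\eps K_N(\eps\xi,\eps\eta)=\int_0^\infty du\int_\HH dt\;w_\eta(t)\,\frac{u^\nu\,\Psi(u/\eps;\eps\xi)}{(1+\eps t)^{\nu+1}}\,e^{-u\theta}F_{N,u}(\theta).
\end{equation}
\end{prop}

\begin{proof}
Insert \eqref{Phirep} into \eqref{KN}. The $v$- and $t$-integrals may be exchanged, since $\mathcal C$ is compact and the integrand is $\mathcal O(|t|^{c-2})$. Because $e^{v-u}e^{-\eps v\theta}=e^{-\eps u\theta}e^{(v-u)(1-\eps\theta)}$, the $v$-integral produces $e^{-\eps u\theta}T_u(1-\eps\theta)$. Now replace $u$ by $u/\eps$.
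\end{proof}

\section{Hard edge limits}\label{s3}

\begin{proof}[Proof of Theorems \ref{critical} and \ref{deformed}]
Theorem \ref{critical} is the case $m=0$ of Theorem \ref{deformed}. We take $\eps=N^{-1/2}$ and pass to the limit in \eqref{exactK} along an arbitrary sequence $(\xi_N,\eta_N,\tau_N)\to(\xi,\eta,\tau)\in(0,\infty)^2\times\mathbb R$. Convergence along all such sequences implies uniform convergence on compact sets. Below, $N$ is large and the constants $C$ do not depend on $N$, $u$, $t$ or $\zeta$.

\smallskip\noindent\emph{Step 1: limit of the integrand.}
Since $1/\Gamma$ is bounded on $(0,\infty)$, the double series \eqref{Psi} gives
\begin{equation}\label{Psilim}
|\Psi(u/\eps;\eps\xi_N)|\le Ce^{\xi_Nu},\qquad\Psi(u/\eps;\eps\xi_N)\to f(u\xi).
\end{equation}
Put
\[
Q_N(z)=e^{-z/\eps}\prod_{l=1}^N\Big(1+\frac z{\eps a_l}\Big)
=e^{-z/\eps}\big(1+\eps z-\eps^2\tau_Nz\big)^{N-m}\prod_{j=1}^m\Big(1+\frac z{\sigma_j}\Big).
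\]
Expanding the logarithm shows that $Q_N(z)\to Q(z)$ for every $z\in\mathbb C$. For $u>0$ and $\re z\ge-u$ we then have
\begin{equation}\label{mgf}
\EE e^{zX_{N,u}}=\frac{Q_N(u)}{Q_N(u+z)}\longrightarrow\frac{Q(u)}{Q(u+z)}=\EE e^{zX_u},
\end{equation}
where, with $Z$ an independent standard normal variable,
\[
X_u=Z+\tau+u-\sum_{j=1}^m\frac{\mathcal E_j}{u+\sigma_j}.
\]
For imaginary $z$ this is the central limit theorem: $X_{N,u}\to X_u$ in law. Hence $F_{N,u}(\zeta)\to F_u(\zeta):=\PP(X_u<\zeta)$ for real $\zeta$.

For complex $\zeta$, the bound \eqref{Tbound} and $N\eps^2\le1$ give
\begin{equation}\label{complex}
|F_{N,u}(\zeta)|\le e^{2(\im\zeta)^2}F_{N,u}(\re\zeta),\qquad|\zeta|\le\frac1{2\eps}.
\end{equation}
By Vitali's theorem, $F_u$ extends to an entire function and $F_{N,u}\to F_u$ locally uniformly on $\mathbb C$. In particular $F_{N,u}(\theta)\to F_u(t)$ for each $t\in\HH$.

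\smallskip\noindent\emph{Step 2: a majorant.}
Let $M=\xi+3$ and choose $u_0>0$ with $Q(u_0)<e^{-2Mu_0}$. The function $u^{-1}\log Q_N(u)$ is decreasing, so for large $N$ we have $Q_N(u)\le e^{-2Mu}$ for all $u\ge u_0$. Markov's inequality and \eqref{mgf} with $z=-u$ give, for real $\zeta<1/\eps$,
\[
F_{N,u}(\zeta)\le\min\{1,\,e^{u\zeta}Q_N(u)\}\le e^{u\zeta/2}Q_N(u)^{1/2}.
\]
Using the last bound for $u\ge u_0$ and the bound $1$ for $u<u_0$, we obtain
\[
F_{N,u}(\zeta)\le Ce^{-Mu+u\zeta/2},\qquad u>0,\quad-2\le\zeta<1/\eps .
\]
On the rays of $\HH$ we have $0<\theta<1/\eps$. On the circle we have $|\theta|\le2$, so \eqref{complex} applies and $\re\theta\ge|\theta|-4$. Together with \eqref{Psilim}, this gives in both cases
\begin{equation}\label{majorant}
\big|\Psi(u/\eps;\eps\xi_N)\,e^{-u\theta}F_{N,u}(\theta)\big|\le Ce^{-u|\theta|/2},\qquad u>0,\quad t\in\HH .
\end{equation}

Since $|\theta|\ge1/2$ on $\HH$, dominated convergence applies to the $u$-integral in \eqref{exactK} for each fixed $t$. By \eqref{wbound} and \eqref{majorant}, the integral over $u$ of the modulus of the integrand is at most
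\[
C\,\frac{|t|^{\nu+c-1}}{|1+\eps t|^{\nu+1}\,|\theta|^{\nu+1}}=C|t|^{c-2},
\]
which is integrable on $\HH$. So Fubini's theorem applies, and so does dominated convergence in $t$. We conclude that
\begin{equation}\label{problimit}
\eps K_N(\eps\xi_N,\eps\eta_N)\longrightarrow\int_0^\infty du\;u^\nu f(u\xi)\int_\HH dt\;w_\eta(t)\,e^{-ut}F_u(t).
\end{equation}

\smallskip\noindent\emph{Step 3: the double integral.}
For $0<\re v<u$, \eqref{mgf} gives
\[
\int_{\mathbb R}e^{(v-u)t}F_u(t)\,dt=\frac{\EE e^{(v-u)X_u}}{u-v}=\frac{Q(u)}{(u-v)Q(v)}.
\]
The right side has Gaussian decay on vertical lines. By Fourier inversion, for $0<\delta<u$,
\[
e^{-ut}F_u(t)=\frac1{2\pi i}\int_{\delta-i\infty}^{\delta+i\infty}\frac{Q(u)}{Q(v)}\,\frac{e^{-vt}}{u-v}\,dv .
\]
This holds for real $t$, and then for all $t$, as both sides are entire. Insert it into \eqref{problimit}. The $v$- and $t$-integrals may be exchanged, because $|e^{-vt}|$ equals $e^{-\delta t}$ on the rays of $\HH$ and is at most $e^{|v|}$ on the circle. By \eqref{grep} the $t$-integral is $v^{-\nu}g(v\eta)$, and we arrive at \eqref{limit}.
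\end{proof}

\section{Further consequences}\label{s4}

\subsection{General sources}
The source entered Section \ref{s3} only through the positivity of the $a_l$ and the convergence $Q_N\to Q$. The eigenvalues $a_l$ with $l>m$ therefore need not be equal.

\begin{corollary}
Let $a_1,\dots,a_N>0$ depend on $N$ in such a way that $a_j/\sqrt N\to\sigma_j>0$ for $j\le m$, and
\[
\min_{l>m}\frac{a_l}{\sqrt N}\to\infty,\qquad\sqrt N\Big(1-\sum_{l>m}\frac1{a_l}\Big)\to\tau,\qquad N\sum_{l>m}\frac1{a_l^2}\to1 .
\]
Then \eqref{limit} holds, uniformly for $\xi,\eta$ in compact subsets of $(0,\infty)$.
\end{corollary}

\begin{proof}
Expanding $\log(1+\sqrt Nz/a_l)$ to second order for $l>m$ gives $Q_N\to Q$.
\end{proof}

\subsection{The subcritical regime}
Replacing the central limit theorem by the law of large numbers recovers \cite[Thm.~3.1]{FL}.

\begin{corollary}
Let $a_1=\dots=a_N=bN$ with $0<b<1$, and put $\eps=1/((1-b)N)$. Then, uniformly for $\xi,\eta$ in compact subsets of $(0,\infty)$,
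\[
\lim_{N\to\infty}\eps K_N(\eps\xi,\eps\eta)=\int_0^1f(u\xi)\,g(u\eta)\,du .
\]
\end{corollary}

\begin{proof}
Now $S_{u/\eps}\to1/(b+(1-b)u)$ in probability. So for real $\zeta$, $F_{N,u}(\zeta)$ tends to $1$ if $u<1$ and to $0$ if $u>1$. Since $N\eps^2\le1$ for large $N$, \eqref{complex} holds, and this convergence extends to $\mathbb C$ as before. Moreover
\[
N^{-1}\log Q_N(u)=\log\Big(1+\frac{1-b}b\,u\Big)-(1-b)u
\]
is negative at some $u=u_0$, so that $Q_N(u_0)\to0$. With this $u_0$, Step 2 is unchanged. It yields \eqref{problimit} with $F_u(t)$ replaced by the indicator of $u<1$, and \eqref{grep} completes the proof.
\end{proof}

We do not treat the supercritical regime $b>1$. There the scale $\eps$ does not tend to zero, and \eqref{Tbound} no longer gives a bound that is uniform in $N$.

\end{document}
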